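\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\MS}{\mathcal{M}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
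\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\No}{N}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\vol}{vol}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem*{Hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}

\title[Functoriality of L-invariants in arbitrary weight]{Functoriality of automorphic L-invariants in arbitrary weight and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a cohomological cuspidal representation of $\PGL(2)$ over an arbitrary number field $F$ that is Steinberg at a prime $\p$.
If $F_\p=\Q_p$ with $p$ odd, we prove in every weight that the automorphic $\LI$-invariant of $\pi$ at $\p$ is independent of the sign at infinity, is preserved by all Jacquet--Langlands lifts, and is preserved by every solvable base change in which $\p$ splits.
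If the weight is trivial at $\p$, the same holds for arbitrary $F_\p$, and the local degree of the base change may be any power of two.
No ordinarity or non-vanishing hypothesis is needed, and no global Galois representation is used.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Automorphic $\LI$-invariants go back to Teitelbaum \cite{Te} for definite quaternion algebras and to Darmon \cite{Da} for modular symbols.
After work of Orton \cite{Or}, Spie\ss\ \cite{Sp1}, Guitart, Masdeu and \c{S}eng\"un \cite{GMS} and others, Gehrmann and Pati \cite{GP} defined them for non-critical cohomological representations of any weight on inner forms of $\PGL_2$ over any number field.
The definition depends on a quaternion algebra and on a sign at infinity.
One expects that the result depends on neither and that it is compatible with base change.

Gehrmann \cite{Ge} studied these questions for $p$-ordinary representations of parallel weight $2$, assuming a simultaneous non-vanishing hypothesis for twisted $L$-values.
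For the cyclotomic $\LI$-invariant he obtained independence of the sign, invariance under certain abelian base changes up to a root of unity and, over totally real fields, invariance up to sign under lifts to totally definite quaternion algebras.
Over totally real fields the questions have since been answered by a comparison with the Fontaine--Mazur invariant: see \cite{BDI} for $\Q$, \cite{Sp2} and \cite{GR} for parallel weight $2$, and \cite{GP} for higher weights.
These proofs use $p$-adic families of full dimension, which are not available once the field has a complex place.
In that situation Barrera Salazar and Williams treated base change from $\Q$ to an imaginary quadratic field under a non-vanishing assumption \cite{BW1}, and $p$-adic Artin formalism for CM extensions under the non-abelian Leopoldt conjecture \cite{BW2}.
The same conjecture is assumed in the recent results of \cite{BGW} for $\GL_n$ over $\Q$.

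Let $F$ be any number field and $\pi$ a cuspidal representation of $\PGL_2(\A_F)$ of cohomological weight $(k_\sigma)_\sigma$, which is Steinberg at a prime $\p$ above $p$.
Parallel weight $2$ corresponds to $k_\sigma=0$ for all $\sigma$.
Our only further assumption is local.

\begin{Hyp}[H]
Either $F_\p=\Q_p$ and $p$ is odd, or $k_\sigma=0$ for all embeddings $\sigma\colon F\to\overline{\Q}_p$ that induce $\p$.
\end{Hyp}

We prove that the full $\LI$-invariant of $\pi$ at $\p$, and not only its cyclotomic component,
\begin{itemize}
\item does not depend on the sign at infinity (Theorem \ref{bc}),
\item is preserved by every solvable base change of local degree one at $\p$ and, in the second case of (H), by every solvable base change whose local degree is a power of two (Theorem \ref{bc}),
\item equals that of the Jacquet--Langlands lift of $\pi$ to any quaternion algebra split at $\p$ (Theorem \ref{jl}).
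\end{itemize}
As a consequence, automorphic and Fontaine--Mazur invariants agree for such base changes of Hilbert modular forms, whatever the signature of the extension (Corollary \ref{fm}).
We do not obtain the whole expected statement.
Representations that violate (H) or have non-trivial central character are not treated, nor are base changes with other local degrees.
Remark \ref{open} explains the main obstacles.

As in \cite{Ge}, we start from factorizations of complex $L$-functions.
Three difficulties have to be overcome.

First, if the weight $k$ at $\p$ is positive, a product of $g$ $p$-adic $L$-functions has order of growth $gk/2$ and is not determined by its central values.
We do not try to factor $p$-adic $L$-functions.
Instead, we show that the asymptotic behaviour of highly ramified central values is given by a vector in the $(\varphi,\Gamma)$-module that the $p$-adic Langlands correspondence attaches to the automorphic $\LI$-invariant.
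A factorization of $L$-values then becomes a linear relation between symmetric powers of local Galois representations, and this forces the $\LI$-invariants to agree.
The argument uses Colmez's change of variables for $(\varphi,\Gamma)$-modules \cite{Co1}, and it is related in spirit to Berger's work on universal norms \cite{Be}.

Second, global units prevent local characters at $\p$ from extending to Hecke characters ramified only at $\p$.
We allow ramification at varying auxiliary primes and pass to a limit along an ultrafilter, as in Scholze's form of Taylor--Wiles patching \cite{Sch}.
Tame variables of this kind also appear in \cite{BG} and in the horizontal $p$-adic $L$-functions of Kriz and Nordentoft \cite{KN}.

Third, we need several $L$-values to be non-zero at the same time.
A field crossing argument in the style of Chebotarev and Artin reduces us to two kinds of extensions.
For the first kind the theorem of Friedberg and Hoffstein \cite{FH} can be applied to each factor separately.
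For the second kind all factors are Galois conjugate, so that, as in Rohrlich's work \cite{Ro}, one non-zero value suffices.

Section \ref{local} contains the local results.
In Section \ref{global} we recall automorphic $\LI$-invariants and construct the limits of toric periods to which the local results apply.
Section \ref{basechange} deals with base change, and Section \ref{conclusions} with Jacquet--Langlands lifts and applications.

\bigskip
\textbf{Notations.}
We fix a prime $p$ and an isomorphism $\C\cong\overline{\Q}_p$.
The coefficient field $\Omega\subseteq\overline{\Q}_p$ is a finite extension of $\Q_p$, enlarged when necessary, with ring of integers $R$.
Homomorphisms of topological groups are continuous, $C(X,Y)$ is the space of continuous maps, and $\cf_A$ is the characteristic function of $A$.
Quadratic characters of local fields are allowed to be trivial.
We write $\No$ and $\Tr$ for norm and trace, and
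$$t(a)=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
We also fix a non-principal ultrafilter $\mathfrak U$ on the positive integers.
Every bounded sequence in a finite extension of $\Q_p$ has a limit $\lim_{\mathfrak U}$ along it.

\section{Preliminaries}\label{local}
In this section $F$ is a finite extension of $\Q_p$ with valuation ring $\OO$ and normalized valuation $\ord$.
We put $G=\PGL_2(F)$ and fix an even integer $k=2h\geq0$.
If $k>0$, we assume that $F=\Q_p$ and that $p$ is odd.

\subsection{$\LI$-invariants and the Steinberg representation}\label{steinberg}
\begin{Def}
An $\LI$-invariant over $F$ is a linear form $\LI\colon\Hom(F^\ast,\Omega)\to\Omega$ with $\LI(\ord)=1$.
If $E/F$ is finite with ramification index $e$, the extension of $\LI$ to $E$ is the form $\lambda\mapsto e^{-1}\LI(\lambda|_{F^\ast})$.
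\end{Def}
For example, a period $q\in F^\ast-\OO^\ast$ defines the $\LI$-invariant $\lambda\mapsto\lambda(q)/\ord(q)$, and the same period defines its extension to $E$.

Let $\GL_2(F)$ act on functions on $F^2-\{0\}$ by $(gf)(v)=\det(g)^hf(g^{-1}v)$.
Let $V_k$ be the space of homogeneous polynomials of degree $k$ in the coordinates $x,y$.
For $\lambda\in\Hom(F^\ast,\Omega)$ consider the pairs $(f,Q)$, with $f$ locally $\Q_p$-analytic and $Q\in V_k$, such that
$$f(sv)=s^k\bigl(f(v)+\lambda(s)Q(v)\bigr)\qquad\text{for all }s\in F^\ast.$$
Dividing by the pairs $(f,0)$ with $f\in V_k$ gives Breuil's extension of $G$-representations
\begin{equation}\label{ext}
0\too\St_k^{\mathrm{an}}\too\Sigma(\lambda)\too V_k\too0
\end{equation}
(see \cite{Br1}).
The representation $\St_k^{\mathrm{an}}$ contains $W=\St\otimes V_k$, where $\St$ is the space of locally constant functions of $z=x/y\in\PP(F)$ modulo constants.

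There is a $G$-stable lattice $W^\circ\subseteq W$ that has a two-term resolution by compact inductions of finite free $R$-modules from compact open subgroups (see \cite{Vi}).
Let $\widehat W$ be the corresponding completion of $W$.
The map $W\to\widehat W$ extends to a continuous $G$-map $\St_k^{\mathrm{an}}\to\widehat W$.
For $k=0$ this is clear, because $\widehat W$ is the space of continuous functions on $\PP(F)$ modulo constants.
For $k>0$ it is the theorem of Amice--V\'elu and Vishik (see \cite{Br1}, Section 4).

\subsection{Period maps}
Fix $\varpi\in F^\ast$ of positive valuation, with $\varpi=p$ if $k>0$.
Let $\log_\varpi\colon F^\ast\to F$ be the branch of the logarithm that vanishes at $\varpi$.
Fix an integer $c\neq0$ such that $\kappa=c\log_\varpi$ takes values in $\OO$.
We apply $\kappa$ and $t$ to tuples componentwise.

Every $G^g$-map from $W^{\otimes g}$ to a unitary Banach representation of $G^g$ extends to a continuous multilinear map on $\widehat W^g$, since $(W^\circ)^{\otimes g}$ is finitely generated over $R[G^g]$.

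\begin{Def}\label{periodmap}
A period map of type $\LI$ in $g$ variables is a composition
$$\Phi\colon W^{\otimes g}\xrightarrow{\ j\ }H\xrightarrow{\ \Psi\ }C(\OO^g,\Omega),$$
where $H$ is a unitary Banach representation of $G^g$ and the following hold.
\begin{enumerate}[(i)]
\item The map $j$ is $G^g$-equivariant. If vectors of $W$ are fixed in all variables but one, the resulting map $\St_k^{\mathrm{an}}\to\widehat W\to H$ extends to a continuous $G$-map $\Sigma(\lambda)\to H$ for every $\lambda\in\ker\LI$.
\item The map $\Psi$ is continuous and linear, and $\Psi(t(a)v)(x)=\Psi(v)(x+\kappa(a))$ for all $a\in(F^\ast)^g$.
\end{enumerate}
If the right-hand side in (ii) is multiplied by $\eta(a)^{-1}$ for a character $\eta$ of finite order, we speak of an $\eta$-twisted period map.
\end{Def}

The vector $v_0=(xy)^h\in V_k$ is fixed by the diagonal torus.
For $\phi_i\in\St$ and a character $\chi\colon\OO^g\to\overline{\Q}_p^\ast$ of finite order we put
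$$P_\chi(\phi_1,\dots,\phi_g)=\int_{\OO^g}\Phi(\phi_1\otimes v_0,\dots,\phi_g\otimes v_0)(x)\,\chi(x)\,dx.$$
The integrand is locally constant by (ii), and the integral is its mean value.

For every character $\alpha$ of $F^\ast$ of finite order, the functionals on $\St$ that transform by $\alpha^{-1}$ under the diagonal torus form a line.
If we identify $\St$ with $C_c^\infty(F)$, this line is spanned by the Hecke zeta integral at the centre,
$$Z(\phi,\alpha)=\int_{F^\ast}\widehat\phi(a)\,|a|\,\alpha(a)\,d^\ast a.$$
In particular, $Z(\phi,1)$ is a non-zero multiple of $\phi(0)-\phi(\infty)$.
In each variable $P_\chi$ is a multiple of such a zeta integral.

The following is our main local result.

\begin{Pro}[Factorization]\label{factor}
Let $\Phi$ be a period map of type $\LI$ in $g$ variables.
Let $\Phi_1,\dots,\Phi_g$ be period maps of types $\LI_1,\dots,\LI_g$ in one variable, with periods $P^{(i)}_\chi$.
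Assume that $P^{(i)}_1\neq0$ for all $i$ and that there is a constant $C\neq0$ with
$$P_{(\chi,\dots,\chi)}(\phi_1,\dots,\phi_g)=C\prod_{i=1}^gP^{(i)}_\chi(\phi_i)$$
for all $\phi_i\in\St$ and all characters $\chi$ of $\OO$ of finite order.
\begin{enumerate}[(a)]
\item If $k=0$ and $\varpi$ is a uniformizer, then $\LI(\lambda)^g=\prod_i\LI_i(\lambda)$ whenever $\lambda(\varpi)=0$.
\item If $k>0$, then $\LI_i=\LI$ for all $i$.
\end{enumerate}
\end{Pro}

\begin{Rem}\label{vary}
If the conclusion of (a) holds for every uniformizer, then again $\LI_i=\LI$ for all $i$.
Indeed, the polynomial $\LI^g-\prod_i\LI_i$ vanishes on infinitely many hyperplanes and is therefore zero.
By unique factorization each $\LI_i$ is a multiple of $\LI$, and both take the value $1$ on $\ord$.
\end{Rem}

\subsection{The case of trivial weight}
Assume that $k=0$ and put $A=\{z\in F^\ast\mid0\leq\ord(z)<\ord(\varpi)\}$.
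For $f\in C(\OO,\Omega)$ and $x\in\OO$ let $f^x(z)=f(x+\kappa(z))\cf_A(z)$.
Given a period map $\Phi$, the function
$$x\longmapsto\Phi(f_1^{x_1},\dots,f_g^{x_g})(x)$$
is invariant under the open subgroup $\kappa(\OO^\ast)^g$.
Its mean value $\nu(f_1\otimes\dots\otimes f_g)$ defines a bounded measure $\nu$ on $\OO^g$, and
\begin{equation}\label{measure}
\nu(\chi)=P_\chi\bigl((\chi_1\circ\kappa)\cf_A,\dots,(\chi_g\circ\kappa)\cf_A\bigr).
\end{equation}
For an $\eta$-twisted period map in one variable the same holds with $\eta\cf_A$ in place of $\cf_A$.
The next lemma is a form of the exceptional zero computation of \cite{Sp1}.

\begin{Lem}\label{zero}
Let $\Phi$ be an untwisted period map of type $\LI$.
Then $\nu(f_1\otimes\dots\otimes f_g)=0$ if some $f_i$ is constant.
If $f\colon\OO\to\Omega$ is $\Z_p$-linear and $\lambda=f\circ\kappa$, then
$$\nu(f\otimes\dots\otimes f)=\bigl(\ord(\varpi)\LI(\lambda)\bigr)^g\,P_1(\cf_\OO,\dots,\cf_\OO).$$
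\end{Lem}
\begin{proof}
Fix $x\in\OO^g$ and vectors of $W$ in all variables but one.
Then $\Phi(\cdot)(x)$ is a $t(\varpi)$-invariant functional $\mu$ on $\widehat W$.
Hence it kills $\cf_A=(1-t(\varpi))\cf_\OO$.

Let $\lambda_0\in\ker\LI$.
Then $\mu$ extends to a $t(\varpi)$-invariant functional on $\Sigma(\lambda_0)$.
Consider the function $f_0$ on $F^2-\{0\}$ that applies $\lambda_0$ to the second coordinate if $|z|\leq1$ and to the first coordinate otherwise.
Then $(f_0,1)\in\Sigma(\lambda_0)$, and modulo constants
$$t(\varpi)f_0-f_0=\lambda_0\cf_A+\lambda_0(\varpi)\cf_{\varpi\OO}.$$
Thus $\mu(\lambda_0\cf_A)=-\lambda_0(\varpi)\mu(\cf_\OO)$.
Taking $\lambda_0=\lambda-\LI(\lambda)\ord$ and using $\lambda(\varpi)=0$, we get
$$\mu(\lambda\cf_A)=\LI(\lambda)\mu(\phi),\qquad\text{where }\phi=\ord(\varpi)\cf_\OO+\ord\cdot\cf_A\in\St.$$
By continuity, these relations persist if the other variables lie in $\widehat W$.
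The first claim follows.
Since $f^x=f(x)\cf_A+\lambda\cf_A$, we also get $\nu(f^{\otimes g})=\LI(\lambda)^gP_1(\phi,\dots,\phi)$.
Finally, $\phi(0)-\phi(\infty)=\ord(\varpi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{factor} (a)]
A bounded measure on $\OO$ is determined by its values on characters of finite order.
By \eqref{measure}, the image of $\nu$ under the sum map $\OO^g\to\OO$ is therefore $C\cdot\nu_1\ast\dots\ast\nu_g$.
Every $\lambda$ with $\lambda(\varpi)=0$ is of the form $f\circ\kappa$ with $f$ linear.
Integrate $f^g$ and expand $(f(x_1)+\dots+f(x_g))^g$.
By Lemma \ref{zero} only the monomial involving all variables contributes, and we obtain
$$\LI(\lambda)^gP_1(\cf_\OO,\dots,\cf_\OO)=C\prod_i\LI_i(\lambda)P_1^{(i)}(\cf_\OO).$$
Now divide by $P_1(\cf_\OO,\dots,\cf_\OO)=C\prod_iP_1^{(i)}(\cf_\OO)\neq0$.
\end{proof}

We need a variant for a cyclic extension $E/F$ of prime degree $\ell$.
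Let $\eta$ be a character of $F^\ast$ that cuts out $E$.
We take for $\varpi$ a uniformizer of $F$ and use $\kappa=c\log_\varpi$ over both fields.
Let $\Phi$ be a period map over $E$ of type $\LI'$.
For $0\leq i<\ell$ let $\Phi_i$ be an $\eta^i$-twisted period map over $F$, with $\Phi_0$ of type $\LI$.
All these maps are in one variable.
For a character $\chi$ of $\OO$ of finite order define $\Lambda(\chi)$ and $\Lambda_i(\chi)$ by
$$P_{\chi\circ\Tr}=\Lambda(\chi)\,Z_E(\cdot,\chi\circ\kappa\circ\No),\qquad P^{(i)}_\chi=\Lambda_i(\chi)\,Z(\cdot,(\chi\circ\kappa)\eta^i).$$

\begin{Lem}\label{nonsplit}
Assume that $\Lambda=C\prod_i\Lambda_i$ for a constant $C$ and that $\Lambda(1)\neq0$.
Then $\LI'(\lambda\circ\No)=c_0\LI(\lambda)$ whenever $\lambda(\varpi)=0$, where $c_0$ depends only on $E/F$.
\end{Lem}
\begin{proof}
Tate's local functional equation gives $Z(\alpha\cf_A,\alpha)=\vol(A)\gamma(\alpha^{-1},0)$.
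By the inductivity of local factors, $\gamma_E(\alpha\circ\No,0)$ equals $\prod_i\gamma(\alpha\eta^i,0)$ up to a non-zero constant independent of $\alpha$.
Hence \eqref{measure} gives
$$\Tr_\ast\nu=c_1C\cdot\nu_0\ast\dots\ast\nu_{\ell-1},$$
where $c_1$ depends only on $E/F$ and on fixed additive characters and Haar measures.
Integrate a linear function $f$ with $\lambda=f\circ\kappa$.
Since $\nu_0(1)=0$, Lemma \ref{zero} yields
$$\ord_E(\varpi)\LI'(\lambda\circ\No)\Lambda(1)Z_E(\cf_{\OO_E},1)=c_1C\,\LI(\lambda)\Lambda_0(1)Z(\cf_\OO,1)\prod_{i\geq1}\Lambda_i(1)Z(\eta^i\cf_{\OO^\ast},\eta^i).$$
Divide by $\Lambda(1)$.
\end{proof}

\subsection{The case of higher weight}
Now let $k>0$, so that $F=\Q_p$.
Let $\OO_\EE$ be the $p$-adic completion of $R[[X]][X^{-1}]$ and $\EE=\OO_\EE[1/p]$.
An \'etale $(\varphi,\Gamma)$-module $D$ over $\OO_\EE$ carries the operators $\varphi$, $\psi$ and $\sigma_a$ for $a\in\Z_p^\ast$, and we give it the weak topology.
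We recall some facts from \cite{Co1}.
There is a compact $\Gamma$-stable $R[[X]]$-submodule $D^\sharp$ with $\psi(D^\sharp)=D^\sharp$.
Its image in $D/p^N$ is open and finitely generated.
Every bounded subset of $D$ is mapped into $D^\sharp+p^ND$ by $\psi^n$ for all large $n$.
The module $D^{\psi=1}\subseteq D^\sharp$ is finitely generated over $R[[\Gamma]]$.

The kernel of an $\LI$-invariant $\LI$ is spanned by a single $\lambda$.
Let $\Pi(\LI)$ be the universal unitary completion of $\Sigma(\lambda)$.
We use the following theorems of Breuil and Colmez (see \cite{Br1}, \cite{Br2}, \cite{Co2}, \cite{Co3}, and the summary in \cite{LXZ}).
They are the reason for assuming that $p$ is odd.
\begin{enumerate}[(C1)]
\item The space $W$ embeds densely in $\Pi(\LI)$, and the unit ball of $\Pi(\LI)$ has finite length modulo $p$.
\item There is an \'etale $(\varphi,\Gamma)$-module $D=D_\LI$, free of rank two, such that the weak dual of $\Pi(\LI)$ is $\DD[1/p]$, where $\DD=\varprojlim_\psi D^\sharp$. The elements $t(p)$, $t(a)$ with $a\in\Z_p^\ast$, and $u(b)$ send $(x^{(n)})_n\in\DD$ to $(x^{(n+1)})_n$, $(\sigma_ax^{(n)})_n$ and $((1+X)^{bp^n}x^{(n)})_{n\gg0}$, respectively.
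\item The Galois representation $\tau_\LI$ of $D_\LI[1/p]$ is a twist of a semistable, non-crystalline representation with Hodge--Tate weights $0$ and $k+1$, whose Fontaine--Mazur invariant determines $\LI$.
\end{enumerate}

\begin{Lem}\label{goursat}
Let $\LI$ run through a finite set of distinct $\LI$-invariants.
The representations $\bigotimes_\LI\Sym^{g_\LI}\tau_\LI$, for $g_\LI\geq0$, are irreducible and pairwise non-isomorphic.
\end{Lem}
\begin{proof}
It suffices to show that the Galois image is Zariski dense in $\prod_\LI\PGL_2$, because its closure in $\prod_\LI\GL_2$ then contains $\prod_\LI\SL_2$.
For this we may assume that $\tau_\LI$ is semistable with filtration jumps $0$ and $k+1$.
Over any finite extension of $\Q_p$, the only proper non-zero $(\varphi,N)$-submodule of its filtered module is $\ker N$.
It has Newton slope $h>0$ and Hodge slope $0$.
So $\tau_\LI$ is absolutely irreducible on every open subgroup, and its image is dense in $\PGL_2$.

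If $\tau_{\LI'}$ is a twist of $\tau_\LI$, the twisting character is semistable of weight $0$, hence unramified.
Then $\LI'=\LI$ by (C3).
Since $\PGL_2$ is simple and has only inner automorphisms, Goursat's lemma concludes the proof.
\end{proof}

Fix a compatible system $(\zeta_n)$ of primitive $p^n$-th roots of unity.
Let $\Seq$ be the Banach algebra of bounded sequences $(s_n)$, with $s_n\in\Omega\otimes_{\Q_p}\Q_p(\zeta_n)$, modulo null sequences.
Here we use the spectral norms.
They are equivalent, uniformly in $n$, to the norms defined by the lattices $R\otimes\Z_p[\zeta_n]$.
The group $\Gamma$ acts on the second tensor factor, and we let $\varphi$ act by the shift $(\varphi s)_{n+1}=s_n$.
Since $|\zeta_n-1|\to1$, the assignment $X\mapsto(\zeta_n-1)_n$ makes $\Seq$ an $\EE$-algebra, compatibly with $\varphi$ and $\Gamma$.

We construct a map $\rho\colon D\to\Seq$ for $D=D_\LI$.
The vector $w_0=\cf_{\Z_p}\otimes y^k\in W$ is fixed by $u(\Z_p)$, and $t(a)w_0=a^hw_0$ for $a\in\Z_p^\ast$.
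We scale the isomorphism in (C2) so that evaluation at $w_0$ is $R$-valued on $\DD$.
Fix $N$ and let $\bar D^\sharp$ be the image of $D^\sharp$ in $\bar D=D/p^N$.
The module $\DD$ consists of all bounded $\psi$-compatible sequences in $D$, so $\DD/p^N$ embeds in $\varprojlim_\psi\bar D$.
By compactness, for large $r$ evaluation at $w_0$ is given modulo $p^N$ by $\beta_r(x^{(r)})$, for a continuous functional $\beta_r\colon\bar D^\sharp\to R/p^N$.
This functional is invariant under $(1+X)^{p^r}$ and satisfies $\beta_r\circ\sigma_a=a^{-h}\beta_r$.

For $x\in D$ and $n$ large put
$$\langle x\rangle_n(a)=\beta_r\bigl(\psi^{n-r}((1+X)^{-a}x)\bigr)\in R/p^N,\qquad a\in\Z/p^n.$$
The lower bound on $n$ is uniform for $x$ in a compact set, and increasing $r$ does not change $\langle x\rangle_n$ for large $n$.
For $\mu=(x^{(n)})_n\in\DD$ and $n\geq r$, (C2) gives
\begin{equation}\label{symbol}
\langle x^{(n)}\rangle_n(a)\equiv\mu(u(a/p^n)w_0)\pmod{p^N}.
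\end{equation}
Let $\rho(x)\in\Seq$ be the class of any sequence that, for every $N$, is eventually congruent to $\sum_a\langle x\rangle_n(a)\zeta_n^a$ modulo $p^N$.
The definition shows that $\rho$ is $R[[X]]$-linear and that
$$\rho(\varphi x)=\varphi\rho(x),\qquad\rho(\sigma_ax)=a^{-h}\sigma_a\rho(x).$$
As $\rho$ is bounded and $X$ is invertible in $\Seq$, it extends to an $\EE$-linear map on $D[1/p]$.

\begin{Lem}\label{injective}
Let $\LI$ run through a finite set of distinct $\LI$-invariants.
For every $g\geq1$ the map
$$\rho\colon\Sym^g_\EE\Bigl(\bigoplus_\LI D_\LI[1/p]\Bigr)\too\Seq$$
induced by multiplication in $\Seq$ is injective.
\end{Lem}
\begin{proof}
The algebra $\Omega\otimes\Q_p(\mu_{p^\infty})$ is a finite product of fields, which $\Gamma$ permutes transitively.
Fix one factor.
We claim that for each $\LI$ and each infinite set $I$ of indices there is $x\in D_\LI$ such that $\rho(x)_n$ does not tend to $0$ along $I$ in this factor.

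Otherwise, by $\Gamma$-equivariance, all $\rho(x)_n$ tend to $0$ along $I$ in every factor.
Fix $N$.
Since $\bar D^\sharp$ is finitely generated over $R[[X]]$, there is $n\geq r$ such that $\sum_a\langle x\rangle_n(a)\zeta_n^a$ vanishes in $R/p^N\otimes\Z_p[\zeta_n]$ for all $x\in D^\sharp$.
This means that each $\langle x\rangle_n$ has period $p^{n-1}$.
By \eqref{symbol} we get $\mu(u(1/p)w_0)\equiv\mu(w_0)$ modulo $p^N$ for all $\mu\in\DD$.
As $N$ is arbitrary, $u(1/p)w_0=w_0$, which is false.
This proves the claim.

Passing repeatedly to subsequences, we find $x_\LI\in D_\LI$ such that all $\rho(x_\LI)_n$ are bounded away from $0$ in our factor along one infinite set.
So $\rho$ is non-zero on each summand $\bigotimes_\LI\Sym^{g_\LI}D_\LI[1/p]$.
The kernel of $\rho$ is an $\EE$-subspace stable under $\varphi$ and $\Gamma$, hence an \'etale $(\varphi,\Gamma)$-submodule.
By Fontaine's equivalence and Lemma \ref{goursat} it is a sum of some of these summands.
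Therefore it is zero.
\end{proof}

The map $\rho$ involves additive characters, whereas $L$-values involve multiplicative ones.
We pass between them with Colmez's direct image under the logarithm (see \cite{Co1}, Section V).
We include the construction, since we need its rate of convergence.
Put $U=1+p\Z_p$.

\begin{Lem}\label{log}
For every $x\in D^\sharp$ there is $\tilde x\in\varphi(D)$ such that, for every $N$ and all large $n$,
$$\langle\tilde x\rangle_n(\log a)=a^h\langle x\rangle_n(a)\qquad\text{for all }a\in U.$$
If $x\in D^{\psi=1}$ is non-zero and fixed by the torsion subgroup of $\Gamma$, then $\tilde x\neq0$.
\end{Lem}
\begin{proof}
Let $i$ run through the integers in $U$ with $0<i<p^m$, and put
$$x_{i,m}=\psi^m((1+X)^{-i}x)\in D^\sharp,\qquad y_m=\sum_i(1+X)^{\log i}\varphi^m(\sigma_{1/i}\,x_{i,m})\in\varphi(D).$$
Fix $N$ and work in $\bar D$.
The element $Y=X^{p^{N-1}}$ satisfies $\varphi(Y)=Y^p$ modulo $p^N$.
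Choose $b\geq0$ with $\varphi(\bar D^\sharp)\subseteq Y^{-b}\bar D^\sharp$.
Then
\begin{equation}\label{growth}
\varphi^m(Y^M\bar D^\sharp)\subseteq Y^{(M-b)p^m}\bar D^\sharp\qquad\text{for all }m\text{ and }M.
\end{equation}
Write $i'=i+jp^m$ for $0\leq j<p$.
From $x_{i,m}=\sum_j(1+X)^j\varphi(x_{i',m+1})$ we get $y_{m+1}-y_m=\sum_i(1+X)^{\log i}\varphi^m(\delta_{i,m})$, where
$$\delta_{i,m}=\sum_j\Bigl((1+X)^{p^{-m}\log(i'/i)}\varphi\,\sigma_{1/i'}-(1+X)^{j/i}\varphi\,\sigma_{1/i}\Bigr)x_{i',m+1}.$$
Both $p^{-m}\log(i'/i)-j/i$ and $1/i'-1/i$ are divisible by $p^m$.
Since $\bar D^\sharp$ is compact, $\delta_{i,m}\to0$ uniformly in $i$.
By \eqref{growth}, for all $N$, the $y_m$ converge to an element $\tilde x\in\varphi(D)$.
Moreover, for each $M$ we have $\tilde x-y_m\in\varphi^m(Y^M)\bar D^\sharp$ for large $m$.
Consequently
\begin{equation}\label{rate}
\psi^m\bigl((1+X)^{-s}(\tilde x-y_m)\bigr)\too0\qquad\text{uniformly in }s\in\Z_p.
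\end{equation}

Let $n=m+r$ with $m$ large and $a=i+p^mj\in U$ with $j\in\Z_p$.
By \eqref{rate} we may compute $\langle\tilde x\rangle_n(\log a)$ with $y_m$ in place of $\tilde x$.
Only the term of index $i$ contributes, and we find
$$\langle\tilde x\rangle_n(\log a)=\beta_r\bigl((1+X)^{-j/i}\sigma_{1/i}\,x_{i,m}\bigr)=i^h\beta_r\bigl((1+X)^{-j}x_{i,m}\bigr)=a^h\langle x\rangle_n(a).$$

Suppose that $\tilde x=0$.
Taking $s=\log i$ in \eqref{rate} shows that $x_{i,m}\to0$ uniformly in $i$.
The sum $\sum_i(1+X)^i\varphi^m(x_{i,m})$ equals $(1+X)\varphi(x_{1,1})$ for every $m$, so $x_{1,1}=0$ by \eqref{growth}.
If $x$ is fixed by the torsion subgroup of $\Gamma$, it follows that $\psi((1+X)^{-a}x)=0$ for all $a\in\Z_p^\ast$, that is, $x=\varphi\psi(x)$.
If also $\psi(x)=x$, then $x\in D^{\varphi=1}$.
This space is zero, because $\tau_\LI$ is absolutely irreducible of dimension two.
\end{proof}

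\begin{proof}[Proof of Proposition \ref{factor} (b)]
By (C1), finitely many vectors $w_1,\dots,w_m\in W$ generate a dense $R[G]$-submodule of the unit ball of $\Pi(\LI)$.
So a continuous $G$-map $f\colon\Pi(\LI)\to H$ has norm at most $\max_i\|f(w_i)\|$.
By Definition \ref{periodmap} (i) we can apply this to $j$ in one variable after the other.
Hence $\Phi$ extends to a continuous multilinear map on $\Pi(\LI)^g$.
For $s\in\Z_p^g$ the form $\mu_s=\Phi(\cdot)(s)$ is invariant in each variable under $t(p)$ and under $t(\mu_{p-1})$.

After rescaling $\Z_p$ by a unit we may assume that $\kappa=p^e\log$.
Put $\chi_n(s)=\zeta_{n+e}^s$, $\phi_n=u(p^{-n})\cf_{\Z_p}$ and
$$z_n=p^{nh}\sum_{a\in U\bmod p^n}\zeta_n^{\log a}\,t(a)(\phi_n\otimes v_0).$$
Then $t(a)z_n=\zeta_n^{-\log a}z_n$ for $a\in U$.
We have
$$p^{nh}t(a)(\phi_n\otimes v_0)=u(a/p^n)\bigl(\cf_{\Z_p}\otimes(p^nxy+ay^2)^h\bigr).$$
Since $G$ acts by isometries, it follows that
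\begin{equation}\label{zn}
z_n-\sum_{a\in U\bmod p^n}a^h\zeta_n^{\log a}\,u(a/p^n)w_0\too0.
\end{equation}
Splitting the integral that defines the period into cosets of $\kappa(U)^g$ gives
$$p^{g(nh+n+e)}P_{(\chi_n,\dots,\chi_n)}(\phi_n,\dots,\phi_n)=\sum_{0\leq s_i<p^{e+1}}\zeta_{n+e}^{s_1+\dots+s_g}\mu_s(z_n,\dots,z_n).$$
Let $[\Phi]\in\Seq$ be the image under $\varphi^e$ of this bounded sequence.
Thus
$$[\Phi]=\sum_s(1+X)^{s_1+\dots+s_g}\,\varphi^e\bigl((\mu_s(z_n,\dots,z_n))_n\bigr).$$
Define $[\Phi_i]$ in the same way.
The hypothesis of the proposition gives $[\Phi]=C\prod_i[\Phi_i]$.

By (C2), the $t(p)$-invariant functionals $\mu$ on $\Pi(\LI)$ correspond to the elements $x\in D_\LI^{\psi=1}[1/p]$.
The function $\langle\tilde x\rangle_n$ is supported on $p\Z_p$, because $\tilde x\in\varphi(D)$.
So \eqref{symbol}, \eqref{zn} and Lemma \ref{log} give
\begin{equation}\label{asymptotic}
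(\mu(z_n))_n=\rho(\tilde x).
\end{equation}
Apply this to the functionals $\Phi_i(\cdot)(s)$, with corresponding elements $x_s$.
We get $[\Phi_i]=\rho(d_i)$ with
$$d_i=\sum_{0\leq s<p^{e+1}}(1+X)^s\varphi^e(\tilde x_s)\in D_{\LI_i}[1/p].$$
The terms lie in different summands of $D_{\LI_i}=\bigoplus_s(1+X)^s\varphi^{e+1}(D_{\LI_i})$, with $p$ inverted.
Some $x_s$ is non-zero because $\Phi_i\neq0$.
Hence $d_i\neq0$ by Lemma \ref{log}.

Now consider $\Phi$.
Let $\Pi_0$ be the quotient of $\Pi(\LI)$ by the closure of the image of $t(p)-1$.
Its dual $D_\LI^{\psi=1}[1/p]$ has finitely many generators $\mu^1,\dots,\mu^b$ over $R[[U]][1/p]$.
The map
$$\Pi_0\too C(U,\Omega)^b,\qquad v\longmapsto\bigl(a\mapsto\mu^l(t(a)v)\bigr)_l,$$
has surjective dual.
It is therefore a closed embedding, and it has a continuous linear retraction because $\Omega$ is discretely valued.
It follows that each $\mu_s$ is a finite sum of forms
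$$(v_1,\dots,v_g)\longmapsto\int_{U^g}\prod_i\mu^{l_i}(t(a_i)v_i)\,d\xi(a)$$
with bounded measures $\xi$.
On $(z_n,\dots,z_n)$ such a form takes the value $f(\zeta_n-1)\prod_i\mu^{l_i}(z_n)$, where
$$f=\int_{U^g}(1+X)^{-\log(a_1\cdots a_g)}\,d\xi(a)\in R[[X]][1/p].$$
By \eqref{asymptotic} we conclude that $[\Phi]\in\rho(\Sym^gD_\LI[1/p])$.

Lemma \ref{injective} now shows that the non-zero product $d_1\cdots d_g$ lies in the summand $\Sym^gD_\LI[1/p]$.
This forces $\LI_i=\LI$ for all $i$.
\end{proof}

\section{Automorphic L-invariants}\label{global}
From now on $F$ is a number field and $\p$ is a prime above $p$.
Let $B$ be a quaternion algebra over $F$ that is split at $\p$, and let $G=B^\ast/F^\ast$, viewed as an algebraic group.
Let $\pi$ be an automorphic representation of $G(\A_F)$ with cuspidal transfer to $\PGL_2$.
We assume that $\pi$ is cohomological with respect to $V=\bigotimes_\sigma V_{k_\sigma}$, that $\pi_\p$ is the Steinberg representation, and that (H) holds.
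Write $V=V_\p\otimes V^\p$ according to whether $\sigma$ induces $\p$.
Then $V_\p=V_k$ for an integer $k$, and Section \ref{local} applies to $F_\p$ and $k$.

\subsection{Modular symbols and the definition}\label{definition}
Let $q$ be the number of Archimedean places at which $B$ is split.
If $G$ is split, put $\Delta=\Div_0(\PP(F))$ and $d=q-1$.
Otherwise put $\Delta=\Z$ and $d=q$.
Fix a character $\epsilon\colon G_\infty\to\{\pm1\}$.
For a $G(F)$-module $N$ write
$$\HH^i_\epsilon(N)=\HH^i\bigl(G(F),\Hom(\Delta,N)(\epsilon)\bigr).$$
Over an arithmetic subgroup, $\Delta$ has a resolution by finitely generated free modules.
The classical cohomology $\varinjlim_K\HH^d_\epsilon(C(G(\A_F^\infty)/K,V^\vee))$ contains $\pi^\infty$ exactly once, and we fix such an embedding.

For a compact open subgroup $K^\p$ with $(\pi^{\p,\infty})^{K^\p}\neq0$ and a representation $M$ of $G_\p$ put
$$\MS^i(M)=\HH^i_\epsilon\bigl(C(G(\A_F^{\p,\infty})/K^\p,\Hom_{\mathrm{cont}}(M,(V^\p)^\vee))\bigr).$$
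For $M=W$ no continuity is imposed.
A subscript $\pi$ denotes localization at the ideal of $\pi$ in the unramified Hecke algebra.
We use two facts from Section 1 of \cite{GP}.
\begin{itemize}
\item Evaluation identifies $\MS^d(W)_\pi$ with the space of $G_\p$-maps from $\St$ to the $\pi$-part of classical cohomology of tame level $K^\p$. This is the absolutely irreducible Hecke module $(\pi^{\p,\infty})^{K^\p}$.
\item The non-split smooth extension of the trivial representation by $\St$ induces an isomorphism $\MS^d(W)_\pi\to\MS^{d+1}(V_k)_\pi$.
\end{itemize}
For split $G$ these facts are stated there with $\Delta=\Z$ in degree $q$.
With coefficients $W$ or $V_k$ the two versions differ by boundary cohomology, which is Eisenstein and vanishes after localization.

The resolution of $W^\circ$ expresses $\MS^d(W)$ and its integral version in terms of arithmetic groups.
It shows that the former is obtained from the latter by inverting $p$.
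So we get a Hecke-equivariant lift $\MS^d(W)\to\MS^d(\widehat W)\to\MS^d(\St_k^{\mathrm{an}})$.
Composing it with the boundary map of \eqref{ext} gives
$$\delta_\lambda\colon\MS^d(W)_\pi\too\MS^{d+1}(V_k)_\pi.$$
This map is linear in $\lambda$, and $\delta_{\ord}$ is an isomorphism.

\begin{Def}
The automorphic $\LI$-invariant $\LI(\pi,\p)^\epsilon$ is the linear form defined by $\delta_\lambda=\LI(\pi,\p)^\epsilon(\lambda)\cdot\delta_{\ord}$.
\end{Def}

It does not depend on $K^\p$.
In parallel weight $2$ it is the invariant of \cite{Ge}.
In general its kernel is the invariant of \cite{GP}, since under (H) the slope is non-critical and the lift used there is unique.
By transport of structure, an automorphism of $F$ that fixes $\pi$ and $\epsilon$ identifies the $\LI$-invariants at conjugate primes (cf.~\cite{Ge}, Lemma 3.1).
We refer to this as \emph{Galois invariance}.

\subsection{Completed cohomology}
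Let $P$ be a set of $g$ primes above $p$, with completions identified with $F_\p$.
Assume that at each of them $\pi$ is Steinberg, has weight $k$, and has the same $\LI$-invariant $\LI$ for the sign $\epsilon$.
In our applications $P$ is a single prime or a Galois orbit.
Write $V=V_P\otimes V^P$.
Fix a vector $\phi^P\in\pi^{P,\infty}$ and a compact open subgroup $K^P$ that fixes it, and put
$$H=\HH^d_\epsilon\bigl(C(G(\A_F^\infty)/K^P,(V^P)^\vee)\bigr).$$
Choose a $K^P$-stable lattice $V^\circ\subseteq(V^P)^\vee$.
Let $H^\circ$ be the cohomology with coefficients in the functions $f$ such that $f(\gamma)\in\gamma_pV^\circ$ for all $\gamma$.

Let $K_P\subseteq G_P$ be compact open.
By Shapiro's lemma $H^\circ$ is computed by a complex of finite direct sums of copies of $C(K_P,R)$, and $H=H^\circ[1/p]$.
Hence $H$ is an admissible unitary Banach representation of $G_P$, with unit ball the image of $H^\circ$.
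Pairing the classical class of $\phi_P\otimes\phi^P$ with the function $\gamma\mapsto\gamma_Pv$, for $v\in V_P$, defines a $G_P$-map $j\colon W^{\otimes g}\to H$.

\begin{Lem}\label{extend}
The map $j$ satisfies condition (i) of Definition \ref{periodmap}.
\end{Lem}
\begin{proof}
First let $P=\{\p\}$, and let $M$ be $\widehat W$, $\St_k^{\mathrm{an}}$ or $\Sigma(\lambda)$.
A vector $v\in M$ gives a map of coefficient modules $f\mapsto(\gamma\mapsto f(\gamma^\p)(\gamma_\p v))$.
In this way every class in $\MS^d(M)$ defines a $G_\p$-map $M\to H$, functorially in $M$.
This map is continuous, because after Shapiro's lemma the class is represented by finitely many continuous functionals on $M$.
The map $j$ comes in the same way from a class in $\MS^d(W)_\pi$.
If $\LI(\lambda)=0$, the lift of that class to $\St_k^{\mathrm{an}}$ has trivial boundary, so it lifts to $\MS^d(\Sigma(\lambda))$.

For general $P$, fix the vectors in all variables but one.
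Then $j$ factors through the space just considered, for the remaining prime and a small tame level.
The map from that space to $H$ is the pairing with the fixed algebraic vectors, which is continuous and equivariant at the remaining prime.
\end{proof}

\subsection{Limits of toric periods}\label{toric}
If $G$ is split, let $T$ be the diagonal torus.
Otherwise let $T=E^\ast/F^\ast$ for a quadratic subfield $E\subseteq B$ that is split at $P$ and at all Archimedean places at which $B$ is split.
In both cases arithmetic subgroups of $T(F)$ have rank $d$.
At finite places where $T$ is split we identify it with the diagonal torus.

Fix a character $\theta$ of $T(F)\backslash T(\A_F)$ of finite order with $\theta_\infty=\epsilon|_{T_\infty}$.
Let $S$ be a finite set of places containing those above $p\infty$, outside of which all data are unramified.
Let $\kappa=c\log_\varpi$ be as in Section \ref{local}.
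Suppose that for every $n\geq1$ we are given
\begin{itemize}
\item a finite set $Q_n$ of primes outside $S$ at which $T$ is split, and
\item a homomorphism $\kappa_n\colon T(F)\backslash T(\A_F)\to(\OO_\p/p^n)^g$ that is trivial at infinity, unramified outside $P\cup Q_n$, and congruent to $\kappa$ on $T_P$.
\end{itemize}
Put $u_n=\prod_{\el\in Q_n}u(\varpi_\el^{-1})$, where $\varpi_\el$ is a uniformizer at $\el$.

We recall the cohomological description of toric periods.
Let $U\subseteq T(\A_F^\infty)$ be compact open with $T(F)\cap U$ torsion-free.
For any abelian group $N$, summing over the fundamental classes of the components gives a map
$$\textstyle\int_U\colon\HH^d\bigl(T(F),C(T(\A_F^\infty)/U,N)\bigr)\too N.$$
It is invariant under translation, and $\int_{U'}=[U:U']\int_U$ on classes of level $U$ if $U'\subseteq U$.

Take the classical class of $\phi^\infty\in\pi^\infty$ and restrict it to $T$.
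Evaluate it on a non-zero $T$-invariant vector $v_0^{\otimes g}\otimes v^P\in V$, and on $(\infty)-(0)\in\Delta$ in the split case.
Multiply by $\theta\chi$, where $\chi$ has finite order and is trivial at infinity, and apply $\int_U$.
The result is
\begin{equation}\label{classical}
\vol(U)^{-1}\int_{T(F)\backslash T(\A_F)}(\phi_\infty\otimes\phi^\infty)(t)\,\theta\chi(t)\,dt
\end{equation}
for a vector $\phi_\infty\in\pi_\infty$ that does not depend on $\phi^\infty$, $\chi$ or $U$.
The Archimedean toric functionals do not vanish on $\phi_\infty$.
At places where $B$ is split, this is the non-vanishing of the Archimedean zeta integral for $\GL_2\times\GL_1$ (see \cite{Hi} or \cite{Sun}).
At the other places $\phi_\infty$ is the vector of weight zero.

\begin{Pro}\label{patch}
There are a $\theta_P$-twisted period map of type $\LI$ in $g$ variables and a constant $C\neq0$ such that, for all $\chi$ and $\phi_P$,
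$$P_\chi(\phi_P)=\lim_{\mathfrak U}\ C\prod_{\el\in Q_n}(\No\el-1)\int_{T(F)\backslash T(\A_F)}(\phi_\infty\otimes\phi_P\otimes u_n\phi^P)(t)\,\theta(t)\chi(\kappa_n(t))\,dt.$$
The sequence on the right is defined for large $n$ and is bounded in a finite extension of $\Omega$.
\end{Pro}
\begin{proof}
Choose a compact open subgroup $U_PU^P\subseteq\ker\theta$, maximal outside $S$, such that $U^P\subseteq K^P$ and $\kappa$ is injective on $U_P$.
Let $U_{P,n}=U_P\cap\kappa^{-1}(p^n\OO_\p^g)$.
These groups shrink to the identity.
Let $U^P_n$ be obtained from $U^P$ by replacing the factor at each $\el\in Q_n$ by the principal units.
Then $u_n^{-1}U_n^Pu_n\subseteq K^P$, and $\kappa_n$ is trivial on $U_n=U_{P,n}U_n^P$.

Scale $v^P$ so that it is integral on $V^\circ$.
Let $z\in H^\circ$ and $N\geq1$.
The reduction of $z$ modulo $p^N$ comes from some finite level at $P$, and any two such representatives agree at a smaller level.
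Translate a representative by $u_n$, restrict it to $T$, and evaluate it on $v^P$, and on $(\infty)-(0)$ in the split case.
For large $n$ this gives a class $z_n$ of level $U_n$ with coefficients in $R/p^N$.
For $x\in\OO_\p^g$ define
$$\Psi(z)(x)\bmod p^N=\lim_{\mathfrak U}\int_{U_n}z_n\cdot\theta\cdot\cf_{\kappa_n^{-1}(x)}.$$
This does not depend on the representative and is compatible with changing $N$.
Translation invariance gives
$$\Psi(t(a)z)(x)=\theta_P(a)^{-1}\Psi(z)(x+\kappa(a)).$$
The reduction of $z$ is fixed by an open subgroup of $T_P$, and $\kappa$ is an open map.
So $\Psi(z)$ is locally constant modulo $p^N$.
We obtain a bounded map $\Psi\colon H\to C(\OO_\p^g,\Omega)$, and $\Psi\circ j$ is a period map by Lemma \ref{extend}.

Now let $z=j(\phi_P\otimes v_0^{\otimes g})$, scaled to be integral.
Let $U'\subseteq U_P$ be a small open subgroup that fixes $\phi_P$ and lies in the kernel of $\chi\circ\kappa$.
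Then $z_n$ is the reduction of an $R$-valued class of level $U'U_n^P$, namely the restriction of the classical class.
For large $n$ we have $[U':U_{P,n}]=[\kappa(U'):p^n\OO_\p^g]$, and therefore
$$\int_{U_n}z_n\,\theta\,\cf_{\kappa_n^{-1}(x)}=\int_{U'U_n^P}z_n\,\theta\,\cf_{\kappa_n^{-1}(x+\kappa(U'))}.$$
The mean value of this function of $x$ against $\chi$ is
$$[\OO_\p^g:\kappa(U')]^{-1}\int_{U'U_n^P}z_n\,\theta\,(\chi\circ\kappa_n),$$
which is bounded in $n$.
Since $[\OO_\p^g:\kappa(U')]\vol(U')$ does not depend on $U'$, the claim follows from \eqref{classical}.
\end{proof}

\section{Base change}\label{basechange}
From now on $\pi$ is a representation of $\PGL_2(\A_F)$ as in Section \ref{global}.
We call $E/F$ \emph{solvable} if it is a tower of cyclic extensions of prime degree.
The base change $\pi_E$ then exists by \cite{La}.
It is Steinberg at all primes above $\p$, hence cuspidal, and it is cohomological with trivial central character.
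Signs at infinity are identified with characters of $F_\infty^\ast$ by means of the determinant.
For an unramified prime $\el$ let $a_\el$ be the eigenvalue of the Hecke operator $T_\el$ on $\pi$.
These eigenvalues lie in a number field $\Q_\pi$, and they are $p$-integral for $\el\nmid p$.

\subsection{Auxiliary primes}
Auxiliary primes introduce Euler factors, which might tend to zero along $\mathfrak U$.
Without a Galois representation we cannot prescribe the $a_\el$.
We therefore prepare several twists in advance.

\begin{Def}\label{family}
Let $\ell$ be a prime number, $r=\ell([F:\Q]+1)$ and $J=\{\pm1\}^r$.
A family of twists of degree $\ell$ consists of a Hecke character $\theta_0$ of finite order and, for each $j\in J$, a cyclic extension $E_j/F$ of degree $\ell$ and a quadratic Hecke character $\omega_j$.
With $\theta_j=\theta_0\omega_j$ we require:
\begin{enumerate}[(i)]
\item $\theta_{j,\p}=1$, and $\p$ splits in $E_j$ if $k>0$;
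\item $L(\pi_{E_j}\otimes(\theta_j\circ\No),1/2)\neq0$;
\item the $\omega_j$ are multiplicatively independent over $M(\mu_{p^\infty})$, where $M$ is the compositum of all $E_j$ and the field cut out by $\theta_0$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{primes}
Given a family of twists and a finite set of places $S$, there are $j\in J$ and sets $Q_n$ of $r$ primes outside $S$, all split in $E=E_j$, with the following properties.
\begin{enumerate}[(a)]
\item We have $\theta_j(\el)=\pm1$ for $\el\in Q_n$, and $\lim_{\mathfrak U}\prod_{\el\in Q_n}(\theta_j(\el)a_\el-2)\neq0$.
\item For every uniformizer $\varpi$ of $F_\p$ there are an integer $c\neq0$ and homomorphisms
$$\kappa_n^E\colon\A_E^\ast/E^\ast\to(\OO_E\otimes_{\OO_F}\OO_\p)/p^n,\qquad\kappa_n\colon\A_F^\ast/F^\ast\to\OO_\p/p^n$$
that are trivial at infinity, unramified away from $\p$ and $Q_n$, and given by $c\log_\varpi$ above $\p$. Moreover, $\kappa_n^E$ is $\Gal(E/F)$-equivariant and $\Tr\circ\kappa_n^E=\kappa_n\circ\No$.
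\end{enumerate}
\end{Lem}
\begin{proof}
Put $\mathcal V=\OO_M[1/p]^\ast$.
By Kummer theory the map
$$\Gal(\overline F/M(\mu_{p^\infty}))\too\Hom(\mathcal V,\Z_p(1))\cong\Hom(\mathcal V,\Z_p)$$
has open image.
By (iii), for each $1\leq i\leq r$ the elements $\gamma_i$ with $\omega_j(\gamma_i)=j_i$ for all $j\in J$ form a coset of an open subgroup.
Their images therefore fill a non-empty open set.
Each group $\OO_{E_j}[1/\p]^\ast$ has rank at most $r$.
So we can choose the $\gamma_i$ such that the resulting map $\iota\colon\mathcal V\to\Z_p^r$ induces an injection on $\OO_{E_j}[1/\p]^\ast\otimes\Q_p$ for every $j$.

By Chebotarev's theorem there are primes of $\overline F$, lying over distinct primes $\el_{n,1},\dots,\el_{n,r}$ outside $S$ and prime to $p$, whose Frobenius elements agree with $\gamma_1,\dots,\gamma_r$ on $M(\mu_{p^n},\mathcal V^{1/p^n})$ and under all $\omega_j$.
Let $Q_n=\{\el_{n,i}\}_i$.
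These primes split in $M(\mu_{p^n})$, and $\theta_j(\el_{n,i})=j_i$.
Choose $j$ such that $j_i\cdot\lim_{\mathfrak U}a_{\el_{n,i}}\neq2$ for all $i$.
This proves (a).

Put $\mathcal Z=\OO_E\otimes_{\OO_F}\OO_\p$.
By the injectivity of $\iota$ there are an integer $c_1\neq0$ and a linear map $b\colon\Z_p^r\to\mathcal Z$ such that $c_1\log_\varpi$ maps $(E\otimes_FF_\p)^\ast$ into $\mathcal Z$ and $c_1\log_\varpi+b\circ\iota$ vanishes on $\OO_E[1/\p]^\ast$.
Modulo $p^n$, the map $\iota$ is given on this group by $p^n$-th power residue symbols at primes of $E$ above $Q_n$.
Thus the same expression defines a homomorphism
$$E_\infty^\ast\times(E\otimes_FF_\p)^\ast\times\prod_{v\nmid\p\infty}\OO_{E,v}^\ast\too\mathcal Z/p^n$$
that is trivial on global elements.
It descends to an open subgroup of $\A_E^\ast/E^\ast$ whose index $m$ is finite and independent of $n$.
Let $\kappa_n'$ be its composition with the $m$-th power map, and put
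$$\kappa_n^E=\sum_{\sigma\in\Gal(E/F)}\sigma^{-1}\circ\kappa_n'\circ\sigma,\qquad\kappa_n=\Tr\circ\kappa_n'|_{\A_F^\ast}.$$
These maps satisfy (b) with $c=\ell mc_1$.
\end{proof}

\subsection{Artin formalism - split tori}\label{split}
\begin{Pro}\label{artin}
Given a family of twists, there is $j\in J$ such that, for $E=E_j$, $\epsilon=\theta_{j,\infty}$ and all $\q\mid\p$, the invariant $\LI(\pi_E,\q)^{\epsilon\circ\No}$ is the extension of $\LI(\pi,\p)^\epsilon$ to $E_\q$.
\end{Pro}
\begin{proof}
Fix an additive character of $\A_F/F$, and use its composition with the trace over extensions of $F$.
Let $S$ contain the places above $p\infty$ and all places at which this character, $\pi$ or a member of the family ramifies.
Take $j$ and $Q_n$ from Lemma \ref{primes}, put $\theta=\theta_j$, and let $\eta$ be a character that cuts out $E$.
Fix a uniformizer $\varpi$, equal to $p$ if $k>0$.

We apply Proposition \ref{patch} to $\pi$ with $P=\{\p\}$, the maps $\kappa_n$ and the characters $\theta\eta^i$ for $0\leq i<\ell$.
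We also apply it to $\pi_E$ with the primes above $\p$ and $Q_n$, the maps $\kappa_n^E$ and the character $\theta\circ\No$.
Galois invariance ensures that this is allowed.
At finite places above $S-\{\p\}$ we choose the vector whose Kirillov function is supported on the units and is inverse there to the relevant character.
Its zeta integral is a non-zero constant, unchanged by unramified twists.
Outside $S$ we take the normalized spherical vector.

Let $W_\el$ be the spherical Whittaker function at $\el\in Q_n$, let the units have volume one, and put
$$e_\el(\alpha)=(\No\el-1)\int_{F_\el^\ast}W_\el\bigl(t(a)u(\varpi_\el^{-1})\bigr)\alpha(a)\,d^\ast a.$$
If $\alpha$ is unramified, the units contribute $-1$, and we get
\begin{equation}\label{euler}
\begin{split}
e_\el(\alpha)&=(\No\el-1)L(\pi_\el\otimes\alpha,1/2)-\No\el\\
&=L(\pi_\el\otimes\alpha,1/2)\bigl(a_\el\alpha(\el)-\alpha(\el)^2-1\bigr).
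\end{split}
\end{equation}
For a character $\chi$ of $\OO_\p$ of finite order put $\alpha_n=\theta\cdot(\chi\circ\kappa_n)$.
By Hecke's unfolding, the periods over $F$ are $P^{(i)}_\chi=\Lambda_i(\chi)Z(\cdot,(\chi\circ\kappa)\eta_\p^i)$ with
$$\Lambda_i(\chi)=\lim_{\mathfrak U}\ C_i\,L^{S\cup Q_n}(\pi\otimes\alpha_n\eta^i,1/2)\prod_{\el\in Q_n}e_\el(\alpha_{n,\el}).$$
Here we used that $\eta_\el=1$ for $\el\in Q_n$.
In the same way, the period $P_{\chi\circ\Tr}$ over $E$ is the product of the zeta integrals above $\p$ and
$$\Lambda(\chi)=\lim_{\mathfrak U}\ C_E\,L^{S\cup Q_n}(\pi_E\otimes(\alpha_n\circ\No),1/2)\prod_{\el\in Q_n}e_\el(\alpha_{n,\el})^\ell.$$
The constants are non-zero and independent of $n$ and $\chi$, and all sequences are bounded.
The factorization of the complex $L$-function gives $\Lambda=C\prod_i\Lambda_i$ with $C\neq0$.
By \eqref{euler}, the $n$-th term of $\Lambda_i(1)$ is
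$$C_i\,L^S(\pi\otimes\theta\eta^i,1/2)\prod_{\el\in Q_n}(\theta(\el)a_\el-2).$$
So $\Lambda_i(1)\neq0$ by Definition \ref{family} (ii) and Lemma \ref{primes} (a).

Put $\LI=\LI(\pi,\p)^\epsilon$ and $\LI'=\LI(\pi_E,\q)^{\epsilon\circ\No}$.
Note that $j$ does not depend on $\varpi$.
If $\p$ splits in $E$, Proposition \ref{factor} and Remark \ref{vary} give $\LI'=\LI$.

Otherwise $k=0$, and Lemma \ref{nonsplit} gives $\LI'(\lambda\circ\No)=c_0\LI(\lambda)$ on infinitely many hyperplanes, hence for all $\lambda$.
Taking $\lambda=\ord$ shows that $c_0$ is the inertia degree $f$.
For $\lambda'\in\Hom(E_\q^\ast,\Omega)$, Galois invariance now gives
$$\ell\,\LI'(\lambda')=\LI'(\lambda'\circ\No)=f\,\LI(\lambda'|_{F_\p^\ast}),$$
which is the claim.
\end{proof}

\subsection{Crossing fields}
Fix an embedding $\overline F\to\overline F_\p$.
It singles out a prime of every finite extension $M$ of $F$, which we call the \emph{marked} prime.
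We call $M$ \emph{admissible} if $M/F$ is solvable and the local degree at the marked prime is
\begin{itemize}
\item equal to one if $k>0$,
\item a power of two if $k=0$.
\end{itemize}
For admissible $M$ and $M'$ we write $(M,\epsilon)\sim(M',\epsilon')$ if the $\LI$-invariants of $\pi_M$ and $\pi_{M'}$, at the marked primes and for these signs, have the same extension to a common local field.
This is an equivalence relation.
For totally imaginary fields we omit the sign.

We use two results on central values.
\begin{enumerate}[(N1)]
\item (\cite{FH}, Theorems A and B.) Let $\tau$ be a unitary cuspidal representation of $\GL_2$ over a number field, and prescribe quadratic characters at finitely many places. Assume that $\tau$ is not self-dual, or that $\tau$ has trivial central character and some quadratic twist with the prescribed components has root number $1$. Then there are infinitely many quadratic characters $\omega$ with the prescribed components and $L(\tau\otimes\omega,1/2)\neq0$.
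\item (\cite{Ha}, \cite{Hi}.) Let $\theta$ be a Hecke character of $M$ of finite order, and let $\sigma\in\operatorname{Aut}(\C)$ fix $\Q_{\pi_M}$. Then $L(\pi_M\otimes\theta,1/2)\neq0$ if and only if $L(\pi_M\otimes\theta^\sigma,1/2)\neq0$.
\end{enumerate}
Note that $\Q_{\pi_M}\subseteq\Q_\pi$.
Whenever we choose several characters by (N1), we do so \emph{successively}.
This means that each one ramifies at a prime not above $p$ at which the earlier ones, and all other characters and fields already chosen, are unramified.
This is possible because only finitely many quadratic characters are unramified outside a given finite set.
It guarantees condition (iii) of Definition \ref{family} in all cases below.

\begin{Lem}\label{generic}
Let $M$ be admissible and $\epsilon$ a sign.
Let $\eta_0$ be a quadratic character of the completion of $M$ at the marked prime, trivial if $k>0$.
Then there is a totally imaginary quadratic extension $K/M$ with local character $\eta_0$ such that $(M,\epsilon)\sim K$.
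\end{Lem}
\begin{proof}
Choose a character $\theta_0$ of $M$ of finite order that is trivial at the marked prime and satisfies $\theta_{0,\infty}=\epsilon$ and $\theta_0^2\neq1$.
Since $\pi_M$ has a Steinberg component, it has no non-trivial self-twist.
So $\pi_M\otimes\theta_0$ is not self-dual.
Apply (N1) to it and choose characters $\omega_j$ and $\omega_j'$ for $j\in J$.
We take $\omega_j$ trivial at the marked prime and at infinity.
We take $\omega_j'$ equal to $\eta_0$ at the marked prime and non-trivial at all real places.
The fields $E_j$ cut out by $\omega_j\omega_j'$ complete a family of twists over $M$, and Proposition \ref{artin} applies.
\end{proof}

For a prime number $\ell$ fix a power $n_\ell\geq\ell^2$ of $\ell$ such that $\Q_\pi\cap\Q(\mu_{\ell^\infty})\subseteq\Q(\mu_{n_\ell})$.
Call a Hecke character of $\ell$-power order \emph{divisible} if it is the $n_\ell$-th power of a Hecke character that is trivial at the marked prime.

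\begin{Lem}\label{divisible}
Let $M$ be admissible and totally imaginary, and let $E/M$ be cut out by a divisible character $\eta$ of $\ell$-power order.
Then $M\sim E$.
\end{Lem}
\begin{proof}
Divisibility is preserved by taking powers and by composing with norms.
So we may assume that $\eta$ has order $\ell$.
Write $\eta=\theta_0^{n_\ell}$ with $\theta_0$ trivial at the marked prime.
Then $\theta_0$ has order $\ell n_\ell$, and $\pi_M\otimes\theta_0$ is not self-dual.
By (N1) we find characters $\omega_j$, trivial at the marked prime, with $L(\pi_M\otimes\theta_0\omega_j,1/2)\neq0$.
By the choice of $n_\ell$, the characters
$$\theta_0\omega_j\eta^i=\theta_0^{1+in_\ell}\omega_j,\qquad0\leq i<\ell,$$
are conjugate over $\Q_\pi$.
By (N2) all their central values are non-zero.
We obtain a family of twists with $E_j=E$ for all $j$, and Proposition \ref{artin} applies.
\end{proof}

\begin{Lem}\label{wang}
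Let $M$ be totally imaginary, and let $\eta$ be a Hecke character of order $\ell$ that is trivial at the marked prime.
There is an extension $M'/M$, cut out by a divisible character of $\ell$-power order, such that $\eta\circ\No_{M'/M}$ is divisible.
\end{Lem}
\begin{proof}
Put $n=n_\ell$.
By the Grunwald--Wang theorem there is a character $\xi$ of $\ell$-power order such that
\begin{itemize}
\item $\xi$ is trivial at the marked prime,
\item $\xi_v$ is unramified, of order as large as we wish, at each prime $v$ where $\eta$ ramifies,
\item $\xi^n$ ramifies at some prime $v_0\nmid2$.
\end{itemize}
Let $M'$ be cut out by $\xi^n$, and let $M''\supseteq M$ be its subfield of index $\ell$.
The extension $M'/M''$ ramifies above $v_0$.

Let $\eta$ ramify at $v$.
The $n$-th roots of unity in the unramified $\Z_\ell$-extension of $M_v$ lie in a finite layer.
If the order of $\xi_v$ is large enough, the completions of $M''$ above $v$ strictly contain this layer.
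The norms to $M_v$ of their $n$-th roots of unity are then $\ell$-th powers.
At all other finite places $\eta$ is unramified, and there are no real places.
So $\eta''=\eta\circ\No_{M''/M}$ is trivial on all ideles of order dividing $n$.

Let $\mathfrak P$ be the marked prime of $M'$.
Then $\eta\circ\No_{M'/M}$ is a character of the compact group $\A_{M'}^\ast/M'^\ast M'^\ast_{\mathfrak P}$.
By duality it suffices to show that it kills the $n$-torsion of this group.
Let $x$ be an idele such that $x^n$ agrees away from $\mathfrak P$ with an element $a\in M'^\ast$.
By Wang's theorem (\cite{AT}, Chapter X, Theorem 1), either $a$ is an $n$-th power, or $\ell=2$ and $a$ is an $n$-th power times $b^{n/2}$ with $b\in M'\cap\Q(\mu_{2^\infty})$.
In the second case $b\in M''$, because $M'/M''$ has prime degree and ramifies above $v_0$.
In both cases $\No_{M'/M''}(a)=y^n$ with $y\in M''^\ast$.
Thus $\No_{M'/M''}(x)/y$ is an $n$-th root of unity at every place except possibly the marked prime, where $\eta''$ is trivial.
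It follows that $\eta''(\No_{M'/M''}(x))=1$.
\end{proof}

\begin{Thm}[Signs and base change]\label{bc}
Assume (H).
Let $E/F$ be a solvable extension and $\q$ a prime of $E$ above $\p$.
Suppose that $E_\q=F_\p$, or that $k=0$ and $[E_\q:F_\p]$ is a power of two.
Then for all signs $\epsilon$, $\epsilon'$ and all $\lambda\in\Hom(E_\q^\ast,\Omega)$ we have
$$e(\q/\p)\cdot\LI(\pi_E,\q)^{\epsilon'}(\lambda)=\LI(\pi,\p)^\epsilon(\lambda|_{F_\p^\ast}).$$
In particular, $\LI(\pi,\p)=\LI(\pi,\p)^\epsilon$ does not depend on $\epsilon$.
\end{Thm}
\begin{proof}
We choose the embedding $\overline F\to\overline F_\p$ so that $\q$ is marked.

First let $M$ be admissible and totally imaginary, and let $M_1/M$ be cyclic of prime degree and split at the marked prime.
Take $M'$ from Lemma \ref{wang}, applied to a character that cuts out $M_1$.
Each of the extensions $M'/M$, $M_1M'/M'$ and $M_1M'/M_1$ is cut out by a divisible character.
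Lemma \ref{divisible} gives
$$M\sim M'\sim M_1M'\sim M_1.$$
By induction, $M\sim M_1$ for every solvable extension $M_1/M$ of local degree one at the marked prime.

Now let $M\subseteq M_1$ be admissible fields of any signature, with $M_1/M$ trivial or cyclic of prime degree.
Let $\epsilon$ and $\epsilon_1$ be any signs.
The local degree of $M_1/M$ at the marked prime is $1$ or $2$.
By Lemma \ref{generic} there are totally imaginary quadratic extensions $K/M$ and $K_1/M_1$, both with the same completion as $M_1$ at the marked prime, such that $(M,\epsilon)\sim K$ and $(M_1,\epsilon_1)\sim K_1$.
The field $KK_1$ is solvable of local degree one over both $K$ and $K_1$.
By the first step,
$$(M,\epsilon)\sim K\sim KK_1\sim K_1\sim(M_1,\epsilon_1).$$
Applying this to each step of a tower from $F$ to $E$ proves the theorem.
\end{proof}

\subsection{Artin formalism - non-split tori}
Let $B$ be a quaternion division algebra over $F$, split at $\p$, such that $\pi$ has a Jacquet--Langlands lift $\pi_B$.
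Let $\epsilon$ be a sign for $B$.

\begin{Pro}\label{anti}
Suppose given a family of twists of degree $2$ with $\theta_0=1$ such that, for all $j$,
\begin{itemize}
\item $E_j$ embeds in $B$ and is split at $\p$,
\item at each Archimedean place $v$ where $B$ is split, $E_j$ is split and $\omega_{j,v}=\epsilon_v$,
\item $\Hom_{E_{j,v}^\ast}(\pi_{B,v},\omega_{j,v}\circ\No)\neq0$ for all places $v$.
\end{itemize}
Then $\LI(\pi_B,\p)^\epsilon=\LI(\pi_{E_j},\q)$ for some $j$ and both primes $\q$ above $\p$.
\end{Pro}
\begin{proof}
Choose $S$ large enough for all members of the family.
Take $j$, $E=E_j$, $Q_n$ and $\kappa_n^E=(\kappa_n^1,\kappa_n^2)$ from Lemma \ref{primes}.
Put $T=E^\ast/F^\ast$ and $\theta=\omega_j\circ\No$.
By equivariance,
$$\kappa_n^T(x)=\kappa_n^1(x)-\kappa_n^2(x)=\kappa_n^1(x/\bar x).$$
So $\kappa_n^T$ is a homomorphism on $T(F)\backslash T(\A_F)$ as required in Section \ref{toric}.
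It is trivial on $T_v$ if $v$ does not split in $E$.

We apply Proposition \ref{patch} to $\pi_B$, $T$, $\theta$ and $\kappa_n^T$, and call the periods $P^B_\chi$.
At finite places $v\in S-\{\p\}$ that split in $E$, we choose the vector as in the proof of Proposition \ref{artin}.
At the remaining finite places of $S$ the group $T_v$ is compact, and we choose a vector spanning the $\theta_v$-eigenline.
We also apply Proposition \ref{patch} to $\pi_E$ exactly as in the proof of Proposition \ref{artin}, and call the periods $P^E_{(\chi_1,\chi_2)}$.

Put $\alpha_n=\theta\cdot(\chi\circ\kappa_n^T)$.
Since $\theta^2=1$, replacing $\chi$ by $\chi^{-1}$ inverts $\alpha_n$.
Waldspurger's formula (\cite{Wa1}, Proposition 7) expresses the product of the toric integrals against $\alpha_n$ and $\alpha_n^{-1}$ as a non-zero constant times $L(\pi_E\otimes\alpha_n,1/2)$ times a product of normalized local integrals of matrix coefficients.
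The constant does not depend on the character.

At a split place the local integral is a constant times
$$\alpha_{n,v}(-1)\,Z(\phi_1,\alpha_{n,v})\,Z(\phi_2,\alpha_{n,v}^{-1}).$$
If $v\notin S$, the corresponding identity between normalized integrals has constant $1$, as one sees on spherical vectors.
At $\p$ and at $Q_n$ we have $\alpha_{n,v}(-1)=1$ for large $n$.
At the places of $S-\{\p\}$ the unnormalized local integrals are non-zero and independent of $\chi$ and $n$, by our choice of vectors.
Hence $P^B_\chi(\phi_1)P^B_{\chi^{-1}}(\phi_2)$ equals $Z(\phi_1,\chi\circ\kappa)Z(\phi_2,\chi^{-1}\circ\kappa)$ times
$$\lim_{\mathfrak U}\ C_B\,L^{S\cup Q_n}(\pi_E\otimes\alpha_n,1/2)\prod_{\el\in Q_n}e_\el(\alpha_{n,\el})\,e_\el(\alpha_{n,\el}^{-1}).$$
Hecke's unfolding over $E$ gives the same expression, up to a constant.
Thus there is $C\neq0$ with
$$P^E_{(\chi,\chi^{-1})}(\phi_1,\phi_2)=C\,P^B_\chi(\phi_1)\,P^B_{\chi^{-1}}(\phi_2).$$
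As before, \eqref{euler} and Lemma \ref{primes} (a) show that $P^B_1\neq0$.

Since $wt(a)w=t(a^{-1})$ in $\PGL_2$, replacing $\Psi(v)(x)$ by $\Psi(wv)(-x)$ in one variable turns a period map into a period map of the same type.
It replaces $P_\chi(\phi)$ by $(-1)^hP_{\chi^{-1}}(w\phi)$.
We make this change in the second variable on the left and in the second factor on the right.
The resulting identity is the hypothesis of Proposition \ref{factor} with $g=2$.
That proposition and Remark \ref{vary} finish the proof.
\end{proof}

\section{Conclusions}\label{conclusions}
\begin{Thm}[Jacquet--Langlands lifts]\label{jl}
Let $F$ be a number field and $\pi$ a cohomological cuspidal representation of $\PGL_2(\A_F)$ that is Steinberg at $\p$ and satisfies (H).
Let $\pi_B$ be a Jacquet--Langlands lift of $\pi$ to a quaternion algebra $B$ that is split at $\p$.
Then for every sign $\epsilon$ we have
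$$\LI(\pi_B,\p)^\epsilon=\LI(\pi,\p).$$
\end{Thm}
\begin{proof}
By Theorem \ref{bc} we may assume that $B$ is a division algebra, and it suffices to construct a family as in Proposition \ref{anti}.

For a quadratic character $\omega$ of $F_v^\ast$ put $s_v(\omega)=\varepsilon(\pi_v\otimes\omega,1/2)\,\omega(-1)\in\{\pm1\}$.
This sign is $1$ if $\pi_v$ is a principal series.
If $\pi_v$ is a discrete series, $s_v$ takes both values, by Waldspurger's local theory \cite{Wa2}.
The root number of a global quadratic twist $\pi\otimes\omega$ is $\prod_vs_v(\omega_v)$.

Let $S$ consist of the Archimedean places and the places where $\pi$ ramifies.
We prescribe pairs of quadratic characters $(\omega_v,\omega_v')$ for $v\in S$ as follows.
\begin{itemize}
\item If $B$ ramifies at $v$, choose them with $s_v(\omega_v)=-s_v(\omega_v')$.
\item If $v$ is Archimedean and $B$ is split at $v$, take $\omega_v=\omega_v'=\epsilon_v$.
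\item At all other places, including $\p$, take $\omega_v=\omega_v'=1$.
\end{itemize}
The algebra $B$ ramifies at an even number of places, so $\prod_{v\in S}s_v(\omega_v)=\prod_{v\in S}s_v(\omega_v')$.
It ramifies at some place, and after interchanging $\omega_v$ and $\omega_v'$ there if necessary, both products are $1$.

By (N1) we can successively choose quadratic characters $\omega_j$ and $\omega_j'$, for $j\in J$, with these local components and non-zero central values.
Let $E_j$ be cut out by $\omega_j\omega_j'$.
This is a family of twists.
The algebra $E_{j,v}$ is a field wherever $B$ ramifies, so $E_j$ embeds in $B$.
It is split at all other places of $S$.
By the theorem of Tunnell and Saito (\cite{Tu}, \cite{Sa}), the space $\Hom_{E_{j,v}^\ast}(\pi_{B,v},\omega_{j,v}\circ\No)$ is non-zero if and only if $s_v(\omega_{j,v})s_v(\omega_{j,v}')$ is the Hasse invariant $\pm1$ of $B_v$.
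This holds at every place by construction.
\end{proof}

As in \cite{Ge}, let $\LI^{\mathrm{cyc}}(\pi,\p)$ be the value of $\LI(\pi,\p)$ on $\log_p\circ\No_{F_\p/\Q_p}$.
Theorem \ref{jl} gives $\LI^{\mathrm{cyc}}(\pi_B,\p)=\LI^{\mathrm{cyc}}(\pi,\p)$.
For trivial central character this removes the sign, the non-vanishing hypothesis, the ordinarity and the conditions on $F$, $\p$ and $B$ from Theorem 2 of \cite{Ge}.
Evaluating Theorem \ref{bc} on $\log_p\circ\No_{E_\q/\Q_p}$ gives the following.

\begin{Cor}
Under the assumptions of Theorem \ref{bc} we have
$$\LI^{\mathrm{cyc}}(\pi_E,\q)=f(\q/\p)\cdot\LI^{\mathrm{cyc}}(\pi,\p),$$
where $f(\q/\p)$ is the inertia degree.
\end{Cor}

If $\q/\p$ is unramified, this is the formula of Conjecture 3.9 of \cite{Ge}.
In the ramified case it shows that, with normalized valuations, the ramification index should be omitted from that formula.

\begin{Cor}[Comparison with arithmetic $\LI$-invariants]\label{fm}
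Let $F$ be totally real, and let $\pi$, $E$ and $\q$ be as in Theorem \ref{bc}.
Let $\Pi$ be $\pi_E$ or a Jacquet--Langlands lift of it to a quaternion algebra over $E$ that is split at $\q$.
Then, for every sign $\epsilon$, the invariant $\LI(\Pi,\q)^\epsilon$ is the Fontaine--Mazur invariant of the Galois representation of $\pi$ restricted to $\Gal(\overline E_\q/E_\q)$.
In particular, if $\pi$ belongs to an elliptic curve with Tate period $q_\p$ at $\p$, then
$$\LI(\Pi,\q)^\epsilon(\lambda)=\lambda(q_\p)/\ord_\q(q_\p)\qquad\text{for all }\lambda\in\Hom(E_\q^\ast,\Omega).$$
\end{Cor}
\begin{proof}
Over $F$ this is the main theorem of \cite{GP}; see \cite{Sp2} and \cite{GR} for parallel weight $2$.
The non-criticality assumed there follows from (H).
The Fontaine--Mazur invariant of the restricted representation is the extension to $E_\q$ of the one over $F_\p$.
Now apply Theorem \ref{bc}, and then Theorem \ref{jl} over $E$.
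\end{proof}

The corollary applies, for instance, to newforms over $\Q$ of any even weight and to the field $\Q(\sqrt[4]{2})$ or the splitting field of $x^3-2$, at odd Steinberg primes of local degree one.
Neither field is totally real or CM.
For elliptic curves it gives the equality of $\LI$-invariants predicted in \cite{GMS} for the base changes in question.

\begin{Rem}\label{open}
We expect Theorems \ref{bc} and \ref{jl} to hold whenever the $\LI$-invariants are defined.
For $k>0$ our proof rests on (C1)--(C3), which are specific to $\GL_2(\Q_p)$.
For $k=0$, Proposition \ref{artin} already allows extensions of odd prime degree in which $\p$ does not split.
What is missing is a family of twists for them.
The argument of Lemma \ref{divisible} cannot provide one, because Galois conjugation preserves the property of a character of being trivial at $\p$.
\end{Rem}

\end{document}
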